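\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}

\title{Monotone circuits cannot be made planar at polynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that some functions with monotone circuits of polynomial size require planar monotone circuits of size $\exp(n^{\Omega(1)})$, even when inputs may be repeated. The same holds with any excluded minor, because such a circuit of size $s$ has a monotone equivalent of depth $(\log s)^{O(1)}$. For bounded genus, the shallow circuit has polynomial size and can be constructed in parallel, so the monotone circuit value problem is in $\NC$ on every fixed surface. The proof uses Euler characteristic to force the players of the Karchmer--Wigderson game to cross each other's paths.
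\end{abstract}

\maketitle

\section{Introduction}

A \emph{monotone circuit} is an acyclic directed graph whose vertices are inputs, AND gates and OR gates, with one vertex chosen as the output. We direct the arcs from each gate to its arguments. Each input is labelled by a variable, and a variable may label many inputs. Gates have any number of arguments, the constants being gates with none. The \emph{size} is the number of vertices. Whenever we speak of \emph{depth}, gates have at most two arguments. Planarity, genus and minors refer to the underlying undirected graph.

Every monotone function has a planar monotone circuit, namely a formula. If negations are allowed, any circuit can be made planar at polynomial cost, by replacing each crossing with a gadget \cite{G1}. McColl showed that there is no monotone gadget of this kind \cite{McC}. This leaves the question of whether some global construction, free to duplicate gates and inputs, makes monotone circuits planar at polynomial cost. The answer is no.

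\begin{theorem} \label{thm:main}
There are explicit functions $f_n$ of $n$ variables, with monotone circuits of size $n^{O(1)}$, such that every planar monotone circuit for $f_n$ has size $\exp(\Omega(n^{1/10}))$. For each fixed $h$, every monotone circuit for $f_n$ without a $K_h$ minor has size $\exp(\Omega(n^{1/12}))$.
\end{theorem}

Raz and McKenzie \cite{RM} found functions with small monotone circuits but large monotone depth. Theorem~\ref{thm:main} holds because this cannot happen on a surface. Recall that a closed surface of Euler characteristic $\chi$ has \emph{Euler genus} $g=2-\chi$.

\begin{theorem} \label{thm:genus}
A monotone circuit of size $s\geq 2$ and Euler genus at most $g$ is equivalent to a monotone circuit of size $s^{O(g+1)}$ and depth $O((g+1)^2\log^5 s)$.
\end{theorem}

\begin{theorem} \label{thm:minor}
A monotone circuit of size $s\geq 2$ without a $K_h$ minor is equivalent to a monotone circuit of depth $O_h(\log^6 s)$.
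\end{theorem}

The idea is as follows. To bound the depth, it is enough that two players, one knowing which gates are true on an accepted input and the other which are false on a rejected input, can quickly find a variable that is both. A bipartite graph has no cycles shorter than 4, so Euler's formula shows that $K_{3,k}$, with $k\geq 2$, embeds in Euler genus $g$ only if
\begin{equation} \label{eqn:euler}
3k \leq 2\big((k+3)-2+g\big), \qquad \text{that is,} \qquad k \leq 2g+2.
\end{equation}
Divide the arcs entering a path of the circuit into $2g+3$ intervals. If both players can reach every interval, then (\ref{eqn:euler}) forces their routes to meet. They can locate a meeting point, beyond which one of the intervals is no longer needed. Repeating this removes the path from the game, and a few directed paths are enough to cut the circuit in half.

The construction is uniform, which gives a parallel algorithm.

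\begin{corollary} \label{cor:nc}
For every fixed $g$, monotone circuits of Euler genus at most $g$ can be evaluated in $\NC$.
\end{corollary}

There is also a consequence for proofs. The graph of a resolution refutation joins each derived clause to its two premises. Clauses may be repeated.

\begin{corollary} \label{cor:res}
There are $3$-CNF formulas of size $n^{O(1)}$, with resolution refutations of size $n^{O(1)}$, for which every refutation without a $K_h$ minor has size $\exp(\Omega_h(n^{1/12}))$.
\end{corollary}

The closest earlier work concerns evaluation. The circuit value problem is $\mathsf{P}$-complete for monotone circuits and for planar circuits \cite{G1}. For circuits that are both, it is in $\NC$ by theorems of Yang \cite{Y} and Delcher--Kosaraju \cite{DK}. Special layouts were treated in \cite{G2,BLMS}. Limaye, Mahajan and Sarma \cite{LMS} extended the result to the torus and to certain special embeddings of higher genus. As far as we know, Corollary~\ref{cor:nc} is new already for the orientable surface with two handles.

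These algorithms use negations, so they do not bound monotone depth. They exclude a polynomial planarization only under the unproved hypothesis that $\mathsf{P}$ is not contained in non-uniform $\NC$. Unconditionally, separator theorems give quadratic lower bounds for planar and minor-free circuits \cite{LT2,MW}, and reduce the depth to about $\sqrt{s}$ \cite{GJ}. We know of no earlier superpolynomial separation of the kind in Theorem~\ref{thm:main}.

Several ingredients are borrowed. The game and the bisection of a path are those of Karchmer and Wigderson \cite{KW}. Separators made of paths in a spanning tree go back to Lipton and Tarjan \cite{LT1}. Thorup \cite{T} used directed ones, and Abraham and Gavoille \cite{AG} found path separators in minor-free graphs. Describing values along a boundary by intervals is a theme of the evaluation algorithms beginning with \cite{G2}. The main new step is Proposition~\ref{prop:discard}.

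Section~\ref{sec:games} sets up the game, and Section~\ref{sec:euler} collects what we need from Euler's formula. Sections~\ref{sec:discard} and~\ref{sec:genus} prove Theorem~\ref{thm:genus}. Sections~\ref{sec:vortex} and~\ref{sec:minor} prove Theorem~\ref{thm:minor}. Theorem~\ref{thm:main} and the corollaries are deduced in Section~\ref{sec:cons}.

\section{Games and circuits} \label{sec:games}

Fix a monotone circuit $G$ of size $s$ computing $f$, with output $r$. We may assume that every vertex is reachable from $r$, that there are no parallel arcs, and that $s\geq 3$. Fix a topological order, in which the tail of each arc precedes its head.

Alice holds an assignment $x$ and Bob holds an assignment $y$. A vertex is \emph{true} if it evaluates to 1 on $x$, and \emph{false} if it evaluates to 0 on $y$. It may be both. \emph{Alice's arcs} are those with both ends true, and \emph{Bob's arcs} are those with both ends false.

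To control size as well as depth, we let different histories of play merge, as in \cite{R,S}. A \emph{game} is a finite acyclic graph of positions. Each position carries a condition on $x$, called Alice's \emph{claim}, and a condition on $y$, called Bob's claim. We require the following.
\begin{enumerate}
\item At the initial position, the claims are $f(x)=1$ and $f(y)=0$.
\item Each non-terminal position belongs to one player. Any assignment satisfying that player's claim also satisfies that player's claim at some successor. The other player's claim implies the same player's claim at every successor.
\item Each terminal position is labelled by a variable or a constant. The label equals 1 on every $x$ satisfying Alice's claim, and 0 on every $y$ satisfying Bob's claim.
\end{enumerate}
In particular, we may end the game with the label 0 if Alice's claim is unsatisfiable, or with 1 if Bob's is.

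\begin{lemma} \label{lem:game}
Suppose a game has $N$ positions, each with at most $s^{O(1)}$ successors, and every play has at most $M$ moves. Then $f$ has a monotone circuit of size $Ns^{O(1)}$ and depth $O(M\log s)$.
\end{lemma}

\begin{proof}
Put an OR gate at each of Alice's positions and an AND gate at each of Bob's, with the successors as arguments. By backward induction, each position evaluates to 1 wherever Alice's claim holds, and to 0 wherever Bob's claim holds. So the initial position computes $f$. Now replace each gate by a balanced binary tree.
\end{proof}

Suppose Alice claims that $v$ is true and Bob claims that it is false. A \emph{step from $v$} is the following move. If $v$ is an input, the game ends with its variable. If $v$ is an OR gate, Alice names a true argument, which is also false by Bob's claim. If $v$ is an AND gate, Bob names a false argument, which is also true by Alice's claim. In the last two cases we obtain an arc from $v$ that both players claim as their own.

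For a set of vertices $X$ and $v\notin X$, let $R_A(v,X)$ be the set of vertices reachable from $v$ along Alice's arcs without entering $X$, including $v$ itself. Let $\Ex_A(v,X)$ be the set of her arcs from $R_A(v,X)$ to $X$, which we call her \emph{exits}. Define $R_B$ and $\Ex_B$ likewise. Without a subscript, the notation refers to each player's own set. We will often use the implication
\begin{equation} \label{eqn:persist}
w\in R(v,X) \implies R(w,X)\subseteq R(v,X) \ \text{ and } \ \Ex(w,X)\subseteq \Ex(v,X).
\end{equation}

When a move asserts that a player owns certain directed paths, we offer it only if such paths exist in $G$, ignoring ownership. No truthful move is lost in this way.

\section{Euler characteristic and spanning trees} \label{sec:euler}

A tree $Y$ in an embedded graph can be thickened to a disc. This gives a cyclic order to the edges with exactly one end in $Y$.

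\begin{lemma} \label{lem:cross}
Let $Y$ be a tree in a graph $H$ embedded in Euler genus at most $g$, and let $k=2g+3$. Let $J_1,\ldots,J_k$ be sets of edges lying in disjoint intervals of the cyclic order around $Y$. If two connected subgraphs of $H-Y$ are each incident with an edge of every $J_j$, then they share a vertex.
\end{lemma}

\begin{proof}
Suppose $W$ and $W'$ are disjoint subgraphs of this kind. In each $J_j$, choose an edge $e_j$ from $W$ and an edge $e_j'$ from $W'$. Contract $Y$ to a vertex and delete all edges there except the chosen ones. Now $e_j$ and $e_j'$ are consecutive, so their final portions can be merged, creating a vertex of degree 3. Contracting $W$ and $W'$ gives an embedding of $K_{3,k}$, contrary to (\ref{eqn:euler}).
\end{proof}

A \emph{root path} in a rooted tree is a path starting at the root. The next lemma is well known for breadth-first trees \cite{E,DMW}. We recall the proof because we need it for other trees.

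\begin{lemma} \label{lem:sep}
Let $H$ be a connected graph of Euler genus at most $g$, with a rooted spanning tree $T$ and non-negative vertex weights. There is a union $M$ of at most $2g+3$ root paths such that each component of $H-M$ has at most half the total weight.
\end{lemma}

\begin{proof}
We may assume $H$ is simple, with at least three vertices. Take a cellular embedding and add edges, possibly loops or parallel edges, until every face is a triangle. The complement of $T$ in the surface is connected, so the dual graph has a spanning tree $T^*$ crossing no edge of $T$. By Euler's formula, at most $g$ edges are neither in $T$ nor crossed by $T^*$. Call them spare.

Move the weight of each vertex to an incident face. Choose a face $F$ such that each component of $T^*-F$ has at most half the weight. Let $M$ be the union of the root paths to the corners of $F$ and to the ends of the spare edges.

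Consider the faces in one component of $T^*-F$. Their boundary modulo 2 is a cycle whose edges outside $T$ are spare or lie on $F$. It is the sum of the fundamental cycles of these edges, so its vertices lie in $M$. Hence all the faces at a vertex outside $M$ belong to one component of $T^*-F$. Adjacent vertices share a face, so the same holds for a whole component of $H-M$.
\end{proof}

From here to the end of Section~\ref{sec:genus}, $G$ is embedded in Euler genus $g$, and $k=2g+3$. We may assume $g\leq s^2$. Fix a spanning tree $T$ of $G$ directed away from $r$. Its root paths are directed paths.

\begin{lemma} \label{lem:paths}
Let $L=k(\lfloor\log_2 s\rfloor+1)$. One can assign root paths $Q_1(v),\ldots,Q_L(v)$ to each vertex $v$ so that, writing $S_t(v)=Q_1(v)\cup\cdots\cup Q_t(v)$:
\begin{enumerate}
\item $v\in S_L(v)$;
\item if $v$ and $w$ lie in the same component of $G-S_t(v)$, then $Q_i(w)=Q_i(v)$ for all $i\leq t+1$.
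\end{enumerate}
\end{lemma}

\begin{proof}
Choose the paths $k$ at a time. Let $K$ be the component containing $v$ after the earlier paths are removed. Apply Lemma~\ref{lem:sep} to $G$ with weight 1 on $K$ and 0 elsewhere, making a choice that depends only on $K$. This at least halves the component containing $v$. Once $v$ has been covered, continue arbitrarily.
\end{proof}

We also order all the arcs of $G$. Thicken $T$ to a disc and walk once around its boundary, starting at $r$. List an arc of $T$ when the walk first runs alongside it. List any other arc when the walk crosses it at its head. An \emph{interval} will mean an interval in this linear order. The construction has two properties.
\begin{itemize}
\item The arcs whose head is $u$ or a descendant of $u$ in $T$ form an interval $I(u)$.
\item If $Y$ spans a subtree of $T$, then the arcs entering $Y$ from outside are listed in their cyclic order around that subtree.
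\end{itemize}

\section{Discarding an interval} \label{sec:discard}

\begin{proposition} \label{prop:discard}
Let $v\notin X$ be claimed true by Alice and false by Bob. Let $Y\subseteq X$ span a subtree of $T$. Let $J_1,\ldots,J_k$ be disjoint intervals, none containing an arc with head in $X\setminus Y$. In $O(\log s)$ moves, recording only $O(1)$ extra vertices and counters at a time, the players reach a terminal position or one of these outcomes:
\begin{enumerate}
\item[(a)] both claim $w\in R(v,X)$ for a named vertex $w$, and one of them claims $\Ex(w,X)\cap J_j=\emptyset$ for a named $j$;
\item[(b)] both claim $e\in\Ex(v,X)$ for a named arc $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $u\in R_A(v,X)$ \emph{full} if $\Ex_A(u,X)$ meets every $J_j$. If $v$ is not full, Alice names an interval that she misses, and we have (a) with $w=v$.

Otherwise, let $z$ be the last full vertex in the topological order, and put $W=R_A(z,X)$. Then
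\begin{equation} \label{eqn:last}
z\in R_A(v,X), \quad \text{and no vertex of } W\setminus\{z\} \text{ is full.}
\end{equation}
Let $J_j'$ consist of the arcs of $J_j$ that enter $Y$ from outside. We show that, for some $i$,
\begin{equation} \label{eqn:shield}
\text{every path in } G-Y \text{ from } v \text{ to the tail of an arc of } J_i' \text{ meets } W.
\end{equation}
This is trivial if $v\in W$. If not, note that $W$ is connected, avoids $Y$, and is incident with every $J_j'$. By Lemma~\ref{lem:cross}, the component of $G-Y-W$ containing $v$ misses some $J_i'$, which proves (\ref{eqn:shield}). Alice names $z$ and $i$, and claims (\ref{eqn:last}) and (\ref{eqn:shield}).

Bob now either claims $\Ex_B(v,X)\cap J_i=\emptyset$, giving (a), or names one of his exits in $J_i$. In the second case they bisect his path to it. A position of the bisection records $(u,u',d)$, with these additional claims.
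\begin{itemize}
\item Bob: $u\in R_B(v,X)$, and he owns a directed path in $G-X$ from $u$ to $u'$ of length at most $2^d$.
\item Alice: every path in $G-Y$ from $u$ to $u'$ meets $W$.
\end{itemize}
Initially $u=v$, $u'$ is the tail of Bob's exit, and $d=\lceil\log_2 s\rceil$. While $d>0$, Bob names a midpoint $u''$ of his path, and Alice chooses between $(u,u'',d-1)$ and $(u'',u',d-1)$. Her claim holds for at least one of them, since two paths avoiding $W$ could be concatenated. When $d=0$, the vertices $u,u'$ lie outside $X$ and are equal or adjacent. Alice names one of them that belongs to $W$.

Both players now claim that this vertex lies in $R(v,X)$, and they take a step from it. If the game does not end, let $w$ be the head of the resulting arc. If $w\in X$, we have (b). Otherwise $w\in W$, and $w\neq z$ because $G$ is acyclic. By (\ref{eqn:last}), Alice can name an interval giving (a).
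\end{proof}

\section{Proof of Theorem~\ref{thm:genus}} \label{sec:genus}

\subsection{Colourings}
The players keep track of exits with a colouring $c$ of the arcs by $\cA$, $\cB$ and $*$. The colour $\cA$ reserves an arc for Alice, $\cB$ reserves it for Bob, and a star leaves it open to both. For $v\notin X$, we say that the players \emph{hold} $(v,X,c)$ if they make the following claims.
\begin{itemize}
\item Alice: $v$ is true, and no arc of $\Ex_A(v,X)$ has colour $\cB$.
\item Bob: $v$ is false, and no arc of $\Ex_B(v,X)$ has colour $\cA$.
\end{itemize}
If both also claim an unstarred arc as an exit, then its colour identifies an unsatisfiable claim, and we end the game with a constant.

Suppose they hold $(v,X,c)$ and apply Proposition~\ref{prop:discard}. In outcome (a), one player has no exit from $w$ in $J_j$. They replace $v$ by $w$ and paint all of $J_j$ with the other player's colour. By (\ref{eqn:persist}), they hold the new triple, and they can forget everything else that was said during the proposition.

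A \emph{run} is a maximal interval of one colour. To \emph{tidy} an interval $J$, repeat the following while $c|_J$ has at least $3k$ runs: divide $J$ into $k$ intervals, each a union of at least three of these runs, and apply the proposition. Each outcome (a) lowers the number of runs in $J$ by at least two and creates no stars.

\subsection{Phases}
The game consists of phases $t=0,1,2,\ldots$. At the start of phase $t$, the players hold $(v,S,c)$, where $S=S_t(v)$, and $c$ has no stars and fewer than $3k$ runs. Initially $v=r$, $S=\emptyset$, and $c$ is constant.

Write $Q_{t+1}(v)\setminus S$ as a directed path $p_1,\ldots,p_\ell$. If it is empty, go to the next phase. Otherwise let $I=I(p_1)$. Since $S$ is a union of root paths, no arc of $I$ has its head in $S$. During the phase, $v$ moves only along directed paths in $G-S$. By Lemma~\ref{lem:paths}, the set $S$ and the path $p_1,\ldots,p_\ell$ can therefore always be recovered from $t$ and the current $v$.

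The phase is a binary search along the path. It maintains indices $a\leq b+1$, initially $a=1$ and $b=\ell$, such that:
\begin{enumerate}
\item[(i)] none of $p_1,\ldots,p_{a-1}$ is reachable from $v$ in $G$;
\item[(ii)] the players hold $(v,X,c)$, where $X=S\cup\{p_{b+1},\ldots,p_\ell\}$;
\item[(iii)] $c$ has no stars, has fewer than $3k$ runs in $I$, and is unchanged outside $I$.
\end{enumerate}

\subsection{One round of the search}
Suppose $a\leq b$. Put
\[
m=\lfloor (a+b)/2\rfloor, \qquad Y=\{p_m,\ldots,p_\ell\}, \qquad X'=S\cup Y.
\]
A \emph{hit} is a position where both players claim $p_j\in R(v,X)$ for a named $j$ with $m\leq j\leq b$. If $v\in Y$, we already have a hit.

Otherwise, form $c'$ from $c$ by starring the arcs of $I(p_m)\setminus I(p_{b+1})$, where $I(p_{\ell+1})=\emptyset$. An exit into $X'$ is either an exit into $X$ or a starred arc. So the players also hold $(v,X',c')$. They keep both triples, and repaint only $c'$. Since $R(v,X')\subseteq R(v,X)$, moving $v$ as in outcome (a) preserves (ii).

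They now remove the stars, applying Proposition~\ref{prop:discard} with $X'$, $Y$, and subintervals of $I$. They tidy $I$ at the outset and after each of the following operations.
\begin{itemize}
\item If there are $N\geq k$ stars, divide $I$ into $k$ intervals with at least $\lfloor N/k\rfloor$ stars each, and apply the proposition.
\item If there are between 1 and $k-1$ stars, take the first starred arc. Each player says whether it is one of their exits into $X'$. If someone says no, paint it with the other player's colour. If both say yes, we have outcome (b).
\end{itemize}

Suppose outcome (b) occurs, here or while tidying. Unless the game ends, the common exit is starred, so its head is one of $p_m,\ldots,p_b$. This is a hit.

After a hit at $p_j$, the players discard $c'$. By (ii) and (\ref{eqn:persist}), they hold $(p_j,X,c)$, and they take a step from $p_j$. If it enters $X$, the game ends because $c$ has no stars. Otherwise its head becomes the new $v$, which cannot reach $p_1,\ldots,p_j$ because $G$ is acyclic. Set $a=j+1$.

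If instead all the stars are removed, replace $c$ by $c'$ and set $b=m-1$. In both cases (i)--(iii) are restored, and $b-a+1$ is at least halved.

When $a=b+1$, condition (i) shows that adding $p_1,\ldots,p_b$ to $X$ changes no exits. The players then hold $(v,S_{t+1}(v),c)$. The set $S_{t+1}(v)$ spans a subtree of $T$, so they can tidy the interval of all arcs, taking $X=Y=S_{t+1}(v)$. This completes the phase.

\subsection{Counting}
At the start of phase $t$ we have $v\notin S_t(v)$. By Lemma~\ref{lem:paths}, every play therefore ends within $L=O(k\log s)$ phases. Each phase has $O(\log s)$ rounds.

A round begins with at most $s^2$ stars, and the first operation removes at least a fraction $1/(2k)$ of them. So there are $O(k\log s)$ operations in a round. Each adds at most two runs, and the initial starring adds at most four. Each tidying within a round thus needs $O(1)$ applications of Proposition~\ref{prop:discard}, and the tidying at the end of a phase needs $O(k)$. Since an application takes $O(\log s)$ moves, every play has $O(k^2\log^4 s)$ moves.

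A position records the stage of the procedure, $O(1)$ vertices and counters, and at most two colourings with $O(k)$ runs. These data determine both claims. We also record the number of moves made, so that the graph of positions is acyclic. There are $s^{O(k)}$ positions, each with $s^{O(1)}$ successors. Theorem~\ref{thm:genus} follows from Lemma~\ref{lem:game}. \qed

\section{Apices and vortices} \label{sec:vortex}

Call a graph \emph{$\kappa$-nearly embedded} if it is a union $H_0\cup H_1\cup\cdots\cup H_q$, with $q\leq\kappa$, of the following form. The graph $H_0$ is embedded in Euler genus at most $\kappa$. The \emph{vortices} $H_1,\ldots,H_q$ are pairwise vertex-disjoint, and correspond to disjoint closed discs in the surface. The disc of $H_i$ meets $H_0$ exactly in the vertices $u_1,\ldots,u_d$ common to $H_0$ and $H_i$, which lie in this order on its boundary. Finally, $H_i$ has a path decomposition with bags $Z(u_1),\ldots,Z(u_d)$ of size at most $\kappa$, where $u_j\in Z(u_j)$.

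The \emph{torso} of a bag in a tree decomposition is the induced subgraph, with its intersection with each neighbouring bag made into a clique. We use the structure theorem in the following standard form (see also \cite{DMW}).

\begin{theorem}[Robertson--Seymour \cite{RS}] \label{thm:rs}
For each $h$ there is a $\kappa$ such that every graph without a $K_h$ minor has a tree decomposition with these properties. Neighbouring bags share at most $\kappa$ vertices, and each torso becomes $\kappa$-nearly embedded after deleting at most $\kappa$ vertices, called apices.
\end{theorem}

Let $H$ be $\kappa$-nearly embedded. Call the vertices $u_j$ \emph{rim} vertices, and the other vertices of $H_0$ \emph{plain}. Form an embedded graph $H^*$ from $H_0$ by drawing, inside each disc, the edges $u_ju_{j+1}$ and a new \emph{hub} adjacent to all the $u_j$.

The \emph{shadow} of a plain vertex is itself. The shadow of any other vertex of $H$ is the set of rim vertices whose bags contain it. Each shadow is non-empty and connected in $H^*$, and adjacent vertices have intersecting or adjacent shadows. So a connected subgraph of $H$ has a connected shadow. This shadow contains all of the subgraph's vertices in $H_0$, and contains no hub.

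The next two lemmas replace Lemmas~\ref{lem:cross} and~\ref{lem:sep}.

\begin{lemma} \label{lem:cross2}
Let $Y$ be a path of plain vertices and let $k=2\kappa+3$. Let $J_1,\ldots,J_k$ be sets of edges in disjoint intervals around $Y$. Suppose a connected subgraph $W$ of $H-Y$ is incident with every $J_j$. Then there is a set $Z$ of at most $2k\kappa^2$ vertices such that no component of $H-Y-W-Z$ is incident with every $J_j$.
\end{lemma}

\begin{proof}
Choose $w_j\in W$ incident with $J_j$. These vertices lie in $H_0$ because $Y$ is plain. Follow a path in $W$ from $w_1$ to $w_j$. On first meeting a vortex, jump through its hub to the last vertex of the path in that vortex. Both ends of the jump are rim vertices.

The resulting walks form a connected subgraph $W^*$ of $H^*-Y$ containing every $w_j$. It consists of hubs, plain vertices of $W$, and at most $2k\kappa$ rim vertices. Let $Z$ be the union of the bags of these rim vertices. A component of $H-Y-W-Z$ has a connected shadow avoiding $Y$ and $W^*$. Now apply Lemma~\ref{lem:cross} in $H^*$.
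\end{proof}

\begin{lemma} \label{lem:sep2}
Suppose the edges of $H$ are directed, and every vertex of a set $D$ is reachable from $v\in D$ within $H[D]$. Then one can delete $O_\kappa(1)$ directed paths of plain vertices, and $O_\kappa(1)$ further vertices, so that every remaining component of $H[D]$ has at most $|D|/2$ vertices.
\end{lemma}

\begin{proof}
Delete from $H^*$ the plain vertices outside $D$. Add a new root adjacent to the hubs, and to $v$ if $v$ is plain. This needs at most $\kappa$ handles, so the resulting graph has Euler genus at most $3\kappa$.

Give it a spanning tree as follows. The hubs, and $v$ if it is plain, are children of the root. Each rim vertex is a child of its hub. Every other plain vertex keeps its parent from a spanning tree of $H[D]$ directed away from $v$; that parent is a plain or rim vertex. A root path then contains at most one rim vertex, and its plain vertices form a directed path.

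Let each vertex of $D$ put unit weight on one vertex of its shadow, and take $M$ from Lemma~\ref{lem:sep}. Delete from $H[D]$ the plain vertices of $M$ and the bags of its rim vertices. Each remaining component has a connected shadow avoiding $M$, so it has at most $|D|/2$ vertices.
\end{proof}

\section{Proof of Theorem~\ref{thm:minor}} \label{sec:minor}

Here we bound only the depth, so the players may remember everything. By \cite{KW}, if they can always find an input that is both true and false by exchanging $d$ bits, given $f(x)=1$ and $f(y)=0$, then $f$ has monotone depth at most $d$. Implied constants now depend on $h$.

Let $v\notin X$ be both true and false. Say that $X$ is \emph{sealed at $v$} if
\[
\Ex_A(v,X)\cap\Ex_B(v,X)=\emptyset.
\]
Write $C(v,X)=R_A(v,X)\cap R_B(v,X)$. If $X$ is sealed at $v$, then it is sealed at every vertex of $C(v,X)$, and a step from such a vertex cannot enter $X$.

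Suppose the players know a set $K$ whose complement is sealed at a known vertex $v\in K$. Initially $K$ is the whole circuit. We show that with $O(\log^5 s)$ bits they either finish or find another such set of at most half the size. Call either event \emph{success}. Repeating this $O(\log s)$ times proves the theorem.

\subsection{Passing to a torso}
Apply Theorem~\ref{thm:rs} to $G[K]$. Choose a bag $U$ such that each component of $G[K]-U$ has at most $|K|/2$ vertices. Each such component has at most $\kappa$ neighbours in $U$, and they form a clique in the torso. Direct the torso by the topological order. Give a player the torso arc $(u,u')$ if that player owns a directed path from $u$ to $u'$ in $G[K]$ with no internal vertex in $U$.

Suppose both players can reach, from $v$ within $K$, a vertex $w$ in a component $K'$ of $G[K]-U$. Each lists the vertices of $U$ that they can reach from $w$ by a path otherwise contained in $K'$. If the lists share a vertex, they move there. If not, the complement of $K'$ is sealed at $w$, which is success.

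Thus we may assume $v\in U$. Moreover, an ordinary step from a vertex of $U$, followed by this procedure if necessary, gives either success or a torso arc owned by both players. It costs $O(\log s)$ bits. From now on, ``step'' has this meaning, and $R$, $\Ex$, $C$ and sealing refer to the torso. The players stop as soon as they succeed. Until then, they enlarge a set $X\subseteq U$ sealed at the current vertex, starting from $X=\emptyset$.

\subsection{Sealing a vertex}
Let $z\notin X$. If $z\notin C(v,X)$, then $X\cup\{z\}$ is already sealed at $v$. Otherwise the players move to $z$ and take a step. Now $z$ is unreachable and can be added to $X$.

They first seal the apices in this way. Let $H$ be the rest of the torso, which is $\kappa$-nearly embedded, and put $k=2\kappa+3$.

\subsection{Sealing a path}

\begin{lemma} \label{lem:hit}
Let $X$ contain the apices and be sealed at $v$, and let $Y$ be a directed path of plain vertices. With $O(\log^3 s)$ bits, the players succeed, or find a vertex of $Y\cap C(v,X)$, or find a set containing $X\cup Y$ that is sealed at a known vertex of $C(v,X)$.
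\end{lemma}

\begin{proof}
Assume $v\notin Y$. The players maintain a set $X'\supseteq X\cup Y$, a vertex $w\in C(v,X)\setminus X'$, and a set $\Lambda$ of arcs of $H$ entering $Y$, such that
\begin{equation} \label{eqn:lambda}
\Ex_A(w,X')\cap\Ex_B(w,X')\subseteq\Lambda.
\end{equation}
Initially $X'=X\cup Y$, $w=v$, and $\Lambda$ contains all such arcs. If a step from a vertex of $C(w,X')$ ever enters $X'$, its head lies in $Y$ by (\ref{eqn:lambda}), and outside $X$ because $X$ is sealed. We are then done, so assume this does not occur.

While $|\Lambda|\geq k$, divide $\Lambda$ into consecutive parts $J_1,\ldots,J_k$ around $Y$, each of size at least $\lfloor|\Lambda|/k\rfloor$. We show how to discard one part. Define fullness as in Proposition~\ref{prop:discard}, using $w$ and $X'$. If $w$ is not full, Alice names a part to discard. Otherwise she takes the last full vertex $z$, puts $W=R_A(z,X')$, and announces the set $Z$ of Lemma~\ref{lem:cross2}.

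The players determine $Z\cap C(w,X')$. If it is empty, let $w'=w$. Otherwise let $w'$ be the result of a step from its last vertex in the topological order. In both cases $Z\cap C(w',X')=\emptyset$. Hence $w'\notin Z$, and (\ref{eqn:lambda}) holds with $w'$ and $X'\cup Z$ in place of $w$ and $X'$.

By the choice of $Z$, Alice can name an $i$ such that every path in $H-Y-Z$ from $w'$ to the tail of an arc of $J_i$ meets $W$. If $\Ex_B(w',X'\cup Z)$ misses $J_i$, they continue with $w'$, $X'\cup Z$ and $\Lambda\setminus J_i$.

Otherwise they bisect Bob's path as in Proposition~\ref{prop:discard}, and find a vertex of $W$ on it. This vertex lies in $C(w,X')$. A step leads to a vertex $w''\in C(w,X')$ in $W\setminus\{z\}$, so $\Ex_A(w'',X')$ misses some $J_j$. Alice names $j$, and they continue with $w''$, $X'$ and $\Lambda\setminus J_j$.

Each iteration costs $O(\log^2 s)$ bits. After $O(\log s)$ iterations we have $|\Lambda|<k$, and the players test the remaining arcs individually. A common exit gives a vertex of $Y\cap C(v,X)$. If there is none, $X'$ is sealed at $w$.
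\end{proof}

To seal a whole directed path of plain vertices, apply Lemma~\ref{lem:hit} to its second half, including the middle vertex if there is one. If this half becomes sealed, continue with the first half. If a vertex in it is found, take a step from there. That vertex and all earlier ones are then unreachable, so add them to $X$ and continue with the later ones. The remaining path at least halves each time, and the total cost is $O(\log^4 s)$ bits.

\subsection{Finishing the proof}
Let $D$ be the set of vertices reachable from the current vertex in $H-X$, using all arcs. Both players know $D$. They seal the paths and vertices given by Lemma~\ref{lem:sep2}, using $O(\log^4 s)$ bits. The current vertex stays in $D$, and the new reachable set lies in one remaining component of $H[D]$. So $|D|$ at least halves.

Since $D$ always contains the current vertex, this can be completed at most $\log_2 s$ times. The players therefore succeed within $O(\log^5 s)$ bits, as required. \qed

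\section{Consequences} \label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Strengthening \cite{RM}, G\"o\"os and Pitassi \cite{GP} give explicit functions $f_n$ of $n$ variables with monotone circuits of polynomial size and monotone depth $\Omega(\sqrt n)$. For a monotone circuit of size $s$ and Euler genus $g$ computing $f_n$, Theorem~\ref{thm:genus} gives
\begin{equation} \label{eqn:tradeoff}
(g+1)^2\log^5 s=\Omega(\sqrt n).
\end{equation}
Take $g=0$ for the planar case. If the circuit has no $K_h$ minor, Theorem~\ref{thm:minor} gives $\log^6 s=\Omega_h(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nc}]
Reachability, distances and connected components are computable in $\NC$. So we can delete the vertices unreachable from $r$ and take $T$ to be a shortest-path tree. For fixed $g$, Elberfeld and Kawarabayashi \cite{EK} give a logarithmic-space algorithm that embeds any graph of Euler genus at most $g$ in such a surface. Walking around $T$ then gives the order on the arcs, also in logarithmic space. The paths of Lemma~\ref{lem:paths} are found in $O(\log s)$ stages, each testing all $s^k$ tuples of root paths in parallel and taking the first that works.

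Now list all $s^{O(k)}$ possible records of positions. The successors and terminal label of a position are determined by its record, by the data just computed, and by reachability and distances in subgraphs of $G$. In particular, we never need to test whether a claim is satisfiable. The circuit of Lemma~\ref{lem:game} can thus be constructed in $\NC$. It has polynomial size and polylogarithmic depth, so it can be evaluated one level at a time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:res}]
Take a monotone circuit of polynomial size for $f_n$, with two arguments per gate. Introduce variables $a_v,b_v$ for its vertices. Let $\Phi(x,a)$ assert $a_r$ and, for each $v$, the implication
\[
a_v\to a_u\wedge a_w, \qquad a_v\to a_u\vee a_w, \qquad \text{or} \qquad a_v\to x_i,
\]
according as $v$ is $u\wedge w$, $u\vee w$, or an input $x_i$. Define $\Psi(x,b)$ in the same way, exchanging $\wedge$ with $\vee$ in the implications and replacing $x_i$ by $\neg x_i$. Then $\Phi(x,\cdot)$ is satisfiable exactly when $f_n(x)=1$, and $\Psi(x,\cdot)$ exactly when $f_n(x)=0$. The $3$-CNF $\Phi\wedge\Psi$ has a short refutation: derive $\neg a_v\vee\neg b_v$ for each $v$, starting from the inputs, with $O(1)$ inferences per vertex.

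Any refutation gives a monotone circuit with the same graph, by McMillan's form of interpolation \cite{McM}. Label a clause of $\Phi$ by its literal $x_i$ if it has one, and by 0 otherwise. Label the clauses of $\Psi$ by 1. Put an OR gate at each resolution on a variable $a_v$, and an AND gate at every other resolution. Let $F_E$ be the function computed at a clause $E$. Write $E=E'\vee E''$, where $E'$ consists of the literals in the variables $a_v$. Induction along the refutation gives
\[
\Phi\models F_E\vee E', \qquad \Psi\wedge F_E\models E''.
\]
At the empty clause, these say that $F_E=f_n$. Theorem~\ref{thm:main} now bounds the size of the refutation.
\end{proof}

\section{Conclusion}

Up to quasi-polynomial changes in size, monotone circuits with an excluded minor are no stronger than monotone formulas. Every superpolylogarithmic lower bound on monotone depth therefore gives a superpolynomial lower bound on their size. The estimate (\ref{eqn:tradeoff}) also applies when the surface varies: a monotone circuit of polynomial size for $f_n$ must have Euler genus at least $n^{1/4-o(1)}$.

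We have not proved that the shallow circuits of Theorem~\ref{thm:minor} can have polynomial size. On a surface, tidying lets the players forget most of their history, whereas the sets $Z$ in Lemma~\ref{lem:hit} accumulate. It remains to decide whether Corollary~\ref{cor:nc} extends to every excluded minor. We also do not know the best exponent of $\log s$ in Theorem~\ref{thm:genus}, even for the plane.

\end{document}
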